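\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand{\jp}[1]{\langle{#1}\rangle}
\newcommand{\jpn}{\langle\nabla\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Scattering with fourth order dispersion]{Scattering up to and at the ground state mass for the mass-critical Schr\"odinger equation with fourth order dispersion}
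\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scattering threshold for the mass-critical nonlinear Schr\"odinger equation with an added fourth order dispersive term, in every dimension and for arbitrary $L^2$ data. In the defocusing case all solutions scatter. In the focusing case all solutions scatter below the mass of the second order ground state, and this fails at every larger mass. In dimensions at most fifteen, we show that all solutions with exactly the threshold mass scatter too. Thus an arbitrarily small fourth order term destroys both the soliton and the minimal mass blowup.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the family of equations
\begin{equation}\label{E:main}
\begin{cases}
iu_t=\Delta^2u-\mu\Delta u+\lambda|u|^{\frac4d}u,\qquad \mu>0,\\
u(0)=u_0\in L^2_x(\R^d),
\end{cases}
\end{equation}
where $d\geq1$ and $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing). For any $\kappa>0$, a rescaling turns \eqref{E:main} into
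\begin{equation}\label{E:kappa}
iu_t+\Delta u-\kappa^2\Delta^2u=\lambda|u|^{\frac4d}u,
\end{equation}
and $\kappa=0$ gives the mass-critical nonlinear Schr\"odinger equation (NLS). The focusing cubic equation in the plane is Karpman's model \cite{Karpman} for the effect of higher order dispersion on self-focusing. The fourth order term prevents collapse \cite{FIP}, and there are stable standing waves of large mass \cite{BCSN}. The basic remaining question is for which masses all solutions disperse.

Our main results (Theorems~\ref{T:below} and~\ref{T:threshold}) answer this question. Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^{1+\frac4d}$. We prove that every defocusing solution of \eqref{E:main} scatters in $L^2_x$, and that every focusing solution scatters if
$$
\|u_0\|_{L^2_x}^2<\mu^{\frac d2}\|Q\|_{L^2_x}^2.
$$
Every mass larger than the right side is the mass of a non-scattering solution. When $d\leq15$, we prove that all solutions scatter in the case of equality as well. No symmetry, regularity, or decay is assumed. For \eqref{E:kappa} the threshold is $\|Q\|_{L^2_x}^2$, and below it our spacetime bounds do not depend on $\kappa$. The statement at the threshold holds for every $\kappa>0$ and is false for $\kappa=0$. As a consequence (Corollary~\ref{C:above}), a solution with mass slightly above the threshold either scatters or eventually stays close to a wide copy of $Q$.

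Large data scattering for fourth order equations has been studied for nonlinearities $|u|^\beta u$ with $\beta\geq\frac8d$. Defocusing results in $H^2_x$ for $\beta>\frac8d$ are due to Pausader \cite{Pausader} and Pausader and Xia \cite{PX}. Pausader and Shao \cite{PS} treated $L^2_x$ data for $\beta=\frac8d$, $\mu=0$, $d\geq5$, and Inui, Komada and Nishimura \cite{IKN} recently treated non-radial focusing solutions for $\beta\geq\frac8{d-1}$. For those powers, a wave packet of bounded mass with narrow frequency support evolves almost linearly. For the power $\frac4d$, it evolves by a large solution of NLS. To our knowledge, only small data scattering was known for \eqref{E:main}.

The linear theory of these narrow wave packets is contained in the profile decompositions of Jiang, Pausader and Shao \cite{JPS} ($d=1$) and Jiang, Shao and Stovall \cite{JSS} ($d\geq2$), which are our starting point. (Those papers apply the decomposition to the existence of Strichartz extremizers; we do not settle that question.) We control the wave packets using Dodson's theorems on NLS. Limits of this kind were used for the KdV and Klein--Gordon equations in \cite{KKSV} and \cite{KSV}. The restriction $d\leq15$ enters only through Dodson's classification \cite{D5,D6} of NLS solutions at the threshold, and we leave the case of equality open for $d\geq16$.

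The proof is organized as follows. In Section~\ref{S:local} we place \eqref{E:main} and its NLS limits in a single family of equations with a uniform local theory. In Section~\ref{S:cc} we prove that solutions of minimal mass with large spacetime norm are compact within this family, following the strategy of Kenig and Merle \cite{KM} and Tao, Visan and Zhang \cite{TVZ}.

Section~\ref{S:virial} rules out solutions that are compact modulo translations. Such a solution need not have finite energy, and no Galilei boost is available to bring it to rest. We truncate in frequency, controlling the errors by a simple version of Dodson's long-time Strichartz estimate \cite{D1}, and we center a virial identity at a localized center of mass. The motion of the center is absorbed by convexity of the symbol. Related virial identities for solutions in $H^2_x$ appear in \cite{PS,PX}.

Finally, in Section~\ref{S:scattering}, we prove the theorems. At the threshold there is a further scenario to exclude: the solution might spread to arbitrarily large scales while staying close to the NLS soliton. We show that in this regime the logarithm of the scale is convex in rescaled time, up to a bounded error. The underlying virial computation near $Q$ comes from Merle and Rapha\"el \cite{MR} and Dodson \cite{D5,D6}. We truncate only its quadratic part, which gives a Lyapunov functional that is bounded on $L^2_x$ and to which the fourth order term contributes with a favorable sign.

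\section{Frames and the local theory}\label{S:local}

If $u$ solves \eqref{E:main} with $\mu=1$, then $\mu^{d/2}u(\mu^2t,\sqrt\mu\,x)$ solves it with parameter $\mu$, and the mass is multiplied by $\mu^{d/2}$. We therefore take $\mu=1$ from now on. Set
$$
p=2+\tfrac4d,\qquad F(z)=|z|^{p-2}z,\qquad \Phi(\xi)=|\xi|^4+|\xi|^2,\qquad S(t)=e^{-it\Phi(D)},
$$
where $D=-i\nabla$. We write $Z(I)=L^p(I\times\R^d)$ and $Z'(I)=L^{p'}(I\times\R^d)$, omitting $I$ when it is $\R$. Further, $\|\cdot\|_r$ is the norm of $L^r(\R^d)$, $M(f)=\|f\|_2^2$, $M_Q=M(Q)$, and $(f,g)=\Re\int f\bar g$. The Fourier transform is unitary. Fix a smooth radial $\varphi:\R^d\to[0,1]$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$, and let $P_{\leq N}=\varphi(D/N)$ and $P_{>N}=1-P_{\leq N}$.

\begin{proposition}\label{P:Strichartz}
We have $\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$. If $iu_t=\Phi(D)u+G$ on an interval $I\ni t_0$, then
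\begin{equation}\label{E:Strichartz}
\|u\|_{L^\infty_tL^2_x}+\|\jpn^{\frac2p}u\|_{Z(I)}\lesssim\|u(t_0)\|_2+\|\jpn^{-\frac2p}G\|_{Z'(I)}.
\end{equation}
\end{proposition}

The dispersive estimate is in \cite{BKS}. For \eqref{E:Strichartz} with $G=0$ see \cite{KPV,JPS,JSS}; the general case follows by duality and the Christ--Kiselev lemma \cite{CK}.

\begin{definition}
For $\omega=(\kappa,\xi)\in[0,\infty)\times\R^d$, let
$$
\Phi_\omega(\eta)=|\eta|^2+\Psi_\omega(\eta),\qquad \Psi_\omega(\eta)=2|\xi|^2|\eta|^2+(\kappa|\eta|^2+2\xi\cdot\eta)^2.
$$
The \emph{$\omega$-equation} is $iv_t=\Phi_\omega(D)v+\lambda F(v)$. For $\kappa>0$ and $x_0\in\R^d$, let
$$
g_{\omega,x_0}f(x)=\kappa^{\frac d2}e^{i\xi\cdot(x-x_0)}f(\kappa(x-x_0)).
$$
\end{definition}

One checks that $\Phi(\xi+\kappa\eta)=\Phi(\xi)+\kappa\eta\cdot\nabla\Phi(\xi)+\kappa^2\Phi_\omega(\eta)$. Hence, for $\kappa>0$, the substitution
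\begin{equation}\label{E:frame}
u(t_0+t,x_0+x)=\kappa^{\frac d2}e^{i\xi\cdot x-it\Phi(\xi)}v\bigl(\kappa^2t,\kappa(x-t\nabla\Phi(\xi))\bigr)
\end{equation}
turns \eqref{E:main} into the $\omega$-equation, and likewise for the linear equations. It preserves the mass and the $Z$ norm. We say that $v$ is $u$ \emph{in the frame} $(\omega,x_0,t_0)$. For $\kappa=0$ we have $\Phi_\omega(\eta)=\eta\cdot B_\xi\eta$, where $B_\xi=(1+2|\xi|^2)I+4\xi\xi^T$. In this case,
\begin{equation}\label{E:to NLS}
v(t,B_\xi^{1/2}x)\ \text{ solves NLS and has mass }\ (\det B_\xi)^{-\frac12}M(v).
\end{equation}
Note that $\det B_\xi>1$ unless $\xi=0$.

For $s\in[-\infty,\infty]$, define
$$
S_\omega f(t)=e^{-it\Phi_\omega(D)}f,\qquad \cD_{\omega,s}G(t)=-i\int_s^te^{-i(t-t')\Phi_\omega(D)}G(t')\,dt'.
$$
By these changes of variables, the dispersive estimate holds uniformly in $\omega$, as do the bounds $S_\omega:L^2_x\to Z$ and $\cD_{\omega,s}:Z'\to Z\cap L^\infty_tL^2_x$.

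\begin{lemma}[Stability]\label{L:stability}
For each $A$ there are $c_A,C_A>0$, independent of $\omega$, with the following property. Let $I$ be an interval whose closure in $[-\infty,\infty]$ contains $s$. Suppose that $f\in L^2_x$, $\|\tilde v\|_{Z(I)}\leq A$, and
$$
e:=\|\tilde v-S_\omega f-\lambda\cD_{\omega,s}F(\tilde v)\|_{Z(I)}\leq c_A.
$$
Then $v=S_\omega f+\lambda\cD_{\omega,s}F(v)$ has a unique solution in $Z(I)$, and $\|v-\tilde v\|_{Z(I)}\leq C_Ae$.
\end{lemma}

\begin{proof}
By H\"older's inequality,
\begin{equation}\label{E:Lipschitz}
\|F(v)-F(\tilde v)\|_{Z'}\lesssim(\|v\|_Z+\|\tilde v\|_Z)^{p-2}\|v-\tilde v\|_Z.
\end{equation}
Divide $I$ into $O_A(1)$ intervals on which $\tilde v$ is small in $Z$, and solve for $v-\tilde v$ by contraction on each in turn, moving away from $s$. The same subdivision gives uniqueness.
\end{proof}

Taking $\tilde v=0$ gives the usual local and small data theory. Solutions are continuous in $L^2_x$ and conserve mass. By Bernstein's inequality and \eqref{E:Strichartz},
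$$
\|S(t)f\|_{Z([0,T])}\lesssim(T^{\frac1p}N^{\frac2p}+N^{-\frac2p})\|f\|_2,\qquad N\geq1.
$$
So the local existence time for \eqref{E:main} depends only on the mass. Hence solutions of \eqref{E:main} are global, and
\begin{equation}\label{E:linear growth}
\|u\|_{Z(I)}^p\leq C(M(u))(1+|I|).
\end{equation}
We say that $u$ \emph{scatters forward} if $S(-t)u(t)$ converges in $L^2_x$ as $t\to\infty$. By \eqref{E:Strichartz} and the small data theory, this is equivalent to $u\in Z([0,\infty))$. The same holds backward in time.

\begin{lemma}\label{L:limits}
\emph{(i)} For every $\omega$, $s$, $N\geq4$, and unit cube $\mathcal B\subset\R^{1+d}$,
$$
\|P_{>N}(S_\omega f+\cD_{\omega,s}G)\|_{L^2(\mathcal B)}\lesssim N^{-\frac12}(\|f\|_2+\|G\|_{Z'}).
$$
\emph{(ii)} If $\omega_n\to\omega$ and $s_n\to s\in[-\infty,\infty]$, then $S_{\omega_n}f\to S_\omega f$ and $\cD_{\omega_n,s_n}G\to\cD_{\omega,s}G$ in $Z$, for all $f\in L^2_x$ and $G\in Z'$.

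\noindent\emph{(iii)} If in addition $f_n\rightharpoonup f$ in $L^2_x$ and $G_n\rightharpoonup G$ in $Z'$, then $S_{\omega_n}f_n+\cD_{\omega_n,s_n}G_n$ converges to $S_\omega f+\cD_{\omega,s}G$ in $L^2_{\rm loc}(\R^{1+d})$.
\end{lemma}

\begin{proof}
(i) Majorize the indicator of $\mathcal B$ by a nonnegative Schwartz function with Fourier support in the unit ball. By Schur's test, the bound for $S_\omega$ follows if, for $|\eta|\geq N$,
$$
\bigl|\{\eta':|\eta'-\eta|\leq1,\ |\Phi_\omega(\eta')-\Phi_\omega(\eta)|\leq1\}\bigr|\lesssim|\eta|^{-1}.
$$
Since $\nabla^2\Phi_\omega\geq2I$ and $\nabla\Phi_\omega(0)=0$, the radial derivative of $\Phi_\omega$ at $\eta'$ is at least $2|\eta'|$. The required estimate follows in polar coordinates. As $p'<2$, duality and the Christ--Kiselev lemma give the bound for $\cD_{\omega,s}$.

(ii) By density we may assume that $\hat f$ and $G$ are smooth and compactly supported. For each $t$, $S_{\omega_n}f(t)\to S_\omega f(t)$ in $L^p_x$ by the Hausdorff--Young inequality, and $\|S_{\omega_n}f(t)\|_p^p\lesssim_f\jp t^{-2}$ by the dispersive estimate. Dominated convergence gives the first claim. Next,
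$$
\cD_{\omega_n,s_n}G(t)=-i\int(1_{s_n<t'<t}-1_{t<t'<s_n})\,[S_{\omega_n}G(t')](t-t')\,dt'.
$$
For almost every $t'$ the integrand converges in $Z$, with norm $O(\|G(t')\|_2)$. Minkowski's inequality gives the second claim.

(iii) The same arguments show that the adjoints converge strongly, so the sequence converges weakly to the stated limit. For fixed $N$, its image under $P_{\leq N}$ is bounded and equicontinuous on compact sets, by the equation and Bernstein's inequality. Together with (i), this gives precompactness in $L^2_{\rm loc}$.
\end{proof}

\section{Concentration compactness}\label{S:cc}

Let $\cS(M)$ be the supremum of $\|u\|_Z$ over all solutions of \eqref{E:main} with $M(u)\leq M$. We call a maximal solution of the $\omega$-equation \emph{two-sided} if its $Z$ norm is infinite both forward and backward in time.

\begin{proposition}[Compactness]\label{P:compact}
Let $M_0<\infty$, and suppose that $\cS(M)<\infty$ for all $M<M_0$. Let $u_n$ be solutions of \eqref{E:main} with
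\begin{equation}\label{E:PS}
\limsup_{n\to\infty}M(u_n)\leq M_0,\qquad \|u_n\|_{Z((-\infty,0])}\to\infty,\qquad \|u_n\|_{Z([0,\infty))}\to\infty.
\end{equation}
Then, along a subsequence, there are $x_n\in\R^d$ and $\omega_n=(\kappa_n,\xi_n)\to\omega$ with $\kappa_n>0$ such that $g_{\omega_n,x_n}^{-1}u_n(0)$ converges in $L^2_x$. The limit is the initial datum of a two-sided solution of the $\omega$-equation.
\end{proposition}

From the linear profile decomposition we need only the extraction of one profile.

\begin{theorem}[{\cite{JPS}; \cite[Theorem 3.1 and its proof]{JSS}}]\label{T:bubble}
If $(f_n)$ is bounded in $L^2_x$ and $\|\jpn^{2/p}S(t)f_n\|_Z\not\to0$, then along a subsequence there are $\omega_n\in(0,\infty)\times\R^d$, $x_n$, and $t_n$ such that $g_{\omega_n,x_n}^{-1}S(t_n)f_n$ has a nonzero weak limit.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:compact}]
We pass to subsequences without comment. By the small data theory, $\|S(t)u_n(0)\|_Z\gtrsim1$. By \eqref{E:Strichartz}, the same is true of $P_{\leq K}u_n(0)$ for some fixed $K$. Theorem~\ref{T:bubble} then gives parameters for which
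$$
\varphi\bigl(\tfrac{\xi_n+\kappa_nD}K\bigr)\,g_{\omega_n,x_n}^{-1}S(t_n)u_n(0)
$$
has a nonzero weak limit. If $|\omega_n|\to\infty$, the multiplier on the left would tend to zero strongly. So we may assume that $\omega_n\to\omega$. The multiplier then converges strongly, and therefore
$$
g_{\omega_n,x_n}^{-1}S(t_n)u_n(0)=\phi+r_n,\qquad \phi\neq0,\qquad r_n\rightharpoonup0.
$$

Let $v_n$ be $u_n$ in the frame $(\omega_n,x_n,t_n)$, and assume that $s_n:=-\kappa_n^2t_n\to s\in[-\infty,\infty]$. With $S_n=S_{\omega_n}$ and $\cD_n=\cD_{\omega_n,s_n}$, we have
$$
v_n=S_n(\phi+r_n)+\lambda\cD_nF(v_n).
$$

Suppose that $\|r_n\|_2$ stays away from zero. Since $M(\phi)+\limsup M(r_n)\leq M_0$, both $M(\phi)$ and $\limsup M(r_n)$ are then less than $M_0$. By hypothesis, the solutions of
$$
y_n=S_n\phi+\lambda\cD_nF(y_n),\qquad z_n=S_nr_n+\lambda\cD_nF(z_n)
$$
are bounded in $Z$. By Lemma~\ref{L:limits}(iii), they converge almost everywhere to functions $y,z\in Z$. The weak limits of $F(y_n)$ and $F(z_n)$ must be $F(y)$ and $F(z)$, so
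$$
y=S_\omega\phi+\lambda\cD_{\omega,s}F(y),\qquad z=\lambda\cD_{\omega,s}F(z).
$$
By uniqueness, $z=0$. Thus $F(y+z_n)-F(y)-F(z_n)\to0$ almost everywhere. For each $\delta>0$ this expression is bounded by $\delta|z_n|^{p-1}+C_\delta|y|^{p-1}$. Applying dominated convergence to its excess over $\delta|z_n|^{p-1}$, we see that it tends to zero in $Z'$. With Lemma~\ref{L:limits}(ii), this gives
$$
\|y+z_n-S_n(\phi+r_n)-\lambda\cD_nF(y+z_n)\|_Z\to0.
$$
By Lemma~\ref{L:stability}, $v_n$ is bounded in $Z$, contradicting \eqref{E:PS}. Hence $r_n\to0$ in $L^2_x$.

If $s=\infty$, then $\|S_n(\phi+r_n)\|_{Z([s_n,\infty))}\to0$, and the small data theory contradicts \eqref{E:PS}. The case $s=-\infty$ is the same. So $s$ is finite and $v_n(s_n)$ converges in $L^2_x$. By \eqref{E:frame}, $v_n(s_n)$ is a unimodular multiple of $g_{\omega_n,x_n'}^{-1}u_n(0)$ for some $x_n'$, which proves the convergence statement. If the limiting solution had finite $Z$ norm in one time direction, Lemmas~\ref{L:limits}(ii) and~\ref{L:stability} would bound $u_n$ in that direction. Thus it is two-sided.
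\end{proof}

\section{A frequency localized virial inequality}\label{S:virial}

\begin{proposition}[No compact solutions]\label{P:rigidity}
Let $u\neq0$ solve \eqref{E:main}, and assume that $\lambda=1$ or $M(u)\leq M_Q$. Then $\{u(t):t\geq0\}$ is not precompact in $L^2_x$ modulo translations.
\end{proposition}

We argue by contradiction, so throughout this section we assume that $\{u(t,\cdot+x(t)):t\geq0\}$ is precompact. We will take a large radius $R$, and then a much larger dyadic frequency $N$. Constants may depend on $u$, but not on $R$ or $N$. Put $w=P_{\leq N}u$, so that
$$
iw_t=\Phi(D)w+\lambda F(w)+\cE,\qquad \cE=\lambda\bigl(P_{\leq N}F(u)-F(w)\bigr).
$$
By precompactness,
$$
\sigma:=R^{-1}+\sup_{t\geq0,\,K\geq1}\bigl\|\min\{1,\tfrac{|x-x(t)|}R\}P_{\leq K}u(t)\bigr\|_2\to0\quad\text{as }R\to\infty.
$$
Set $\chi_R(t,x)=\sigma+\min\{1,|x-x(t)|/R\}$ and
$$
e(t)=(\|w\|_p+\|\nabla w\|_p)\|\cE\|_{p'}+N\|P_{>N/4}u\|_p\|P_{>N/4}F(u)\|_{p'}.
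$$

\begin{lemma}[Long-time estimate]\label{L:long}
There is $c_0>0$ such that $\int_0^{c_0N}e(t)\,dt=o(N)$ as $N\to\infty$.
\end{lemma}

\begin{lemma}[Virial inequality]\label{L:virial}
There are $c,C>0$ such that, for $R$ and $N$ large, there is a locally absolutely continuous function $\cM$ on $[0,\infty)$ with $|\cM|\leq CR\|\nabla w\|_2$ and
$$
\cM'\geq c-C\int\chi_R|w|^p\,dx-CR\,e.
$$
\end{lemma}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition~\ref{P:rigidity}]
Let $K=\sigma^{-1/4}$ and $N\geq2K$, and write $w=P_{\leq K}u+P_{\leq N}P_{>K}u$. Bernstein's inequality gives $\int\chi_R|P_{\leq K}u|^p\,dx\lesssim K^2\sigma$. On a unit time interval $J$, \eqref{E:Strichartz} and \eqref{E:linear growth} give $\|P_{>K}u\|_{Z(J)}^p\lesssim K^{-2}$. Hence $\int_J\int\chi_R|w|^p\lesssim\sigma^{1/2}$. Now fix $R$ large. The two lemmas yield
$$
\tfrac12cc_0N\leq2CR\sup_{t\geq0}\|\nabla P_{\leq N}u(t)\|_2+o(N).
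$$
By precompactness the right side is $o(N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:long}]
Let $\theta=1-\frac2p$. Since $p\leq6$, we have $\theta\leq\frac4p$. For $c_0\leq1$ to be chosen and dyadic $N\geq1$, define
$$
a_N=N^{\frac\theta2}\sup_{|I|=c_0N}\|P_{>N}u\|_{Z(I)},\qquad h_N=N^{-\frac12}+\sum_{1\leq K\leq N}\bigl(\tfrac KN\bigr)^{\frac12}a_K,
$$
where $I\subset[0,\infty)$ and $K$ is dyadic. These are finite by \eqref{E:linear growth}.

Fix $N\geq4$ and $I$ of length $c_0N$. Cutting $I$ into $N/K$ pieces and using $\frac1p+\frac\theta2=\frac12$, we find that $\|P_{>K}u\|_{Z(I)}\leq N^{-\theta/2}(N/K)^{1/2}a_K$. Moreover, $\|u\|_{Z(I)}\lesssim N^{1/p}$ and
$$
\|\nabla w\|_{Z(I)}\lesssim\|u\|_{Z(I)}+\sum_{1\leq K\leq N}K\|P_{>K}u\|_{Z(I)}.
$$
Therefore
\begin{equation}\label{E:long 1}
\|P_{>N/4}u\|_{Z(I)}+N^{-1}\bigl(\|w\|_{Z(I)}+\|\nabla w\|_{Z(I)}\bigr)\lesssim N^{-\frac\theta2}h_N.
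\end{equation}
By \eqref{E:Lipschitz}, the chain rule, \eqref{E:linear growth}, and \eqref{E:long 1},
\begin{equation}\label{E:long 2}
\begin{aligned}
\|P_{>N/4}F(u)\|_{Z'(I)}+\|\cE\|_{Z'(I)}&\lesssim\|F(u)-F(w)\|_{Z'(I)}+N^{-1}\|\nabla F(w)\|_{Z'(I)}\\
&\lesssim(1+c_0N)^\theta N^{-\frac\theta2}h_N.
\end{aligned}
\end{equation}
Applying \eqref{E:Strichartz} to $P_{>N}u$ and using $\theta\leq\frac4p$, we obtain
$$
a_N\leq C\sup_{t\geq0}\|P_{>N}u(t)\|_2+C(N^{-\frac4p}+c_0^\theta)h_N,
$$
with $C$ independent of $c_0$. The first term tends to zero. If $c_0$ is small, this inequality shows first that $(a_N)$ is bounded, and then that $\limsup a_N\leq\frac12\limsup a_N$. Thus $a_N\to0$ and $h_N\to0$. Finally, \eqref{E:long 1} and \eqref{E:long 2} give $\int_Ie\lesssim Nh_N^2$.
\end{proof}

Before proving Lemma~\ref{L:virial}, we record some identities that will also be used in the next section. For $y\in\R^d$, let
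\begin{equation}\label{E:weights}
\rho=\jp{y/R},\qquad a=R^2\rho,\qquad \psi=\rho^{-\frac32},\qquad \Gamma=\nabla a\cdot\nabla+\tfrac12\Delta a.
\end{equation}
The operator $\Gamma$ is skew-symmetric. With $m=(1-\rho^{-2})^{1/2}\sim\min\{1,|y|/R\}$,
\begin{equation}\label{E:a bounds}
\begin{gathered}
|\nabla a|\leq R,\qquad 0\leq\nabla^2a-\psi^2I\leq m^2\rho^{-1}I,\\
|\nabla^4a|\lesssim R^{-2}\psi^2,\qquad |\nabla^6a|\lesssim R^{-4}.
\end{gathered}
\end{equation}
Let subscripts denote derivatives, and sum over repeated indices. From $[\Delta,\Gamma]=2\partial_ja_{jk}\partial_k+\frac12\Delta^2a$ and integration by parts,
\begin{align}
2(\Gamma f,-\Delta f)&=\int2a_{jk}f_j\bar f_k-\tfrac12\Delta^2a|f|^2,\label{E:id 2}\\
2(\Gamma f,\Delta^2f)&=\int4a_{jk}f_{jl}\bar f_{kl}-2\Delta a_{jk}f_j\bar f_k-\Delta^2a|\nabla f|^2+\tfrac12\Delta^3a|f|^2,\label{E:id 4}\\
2(\Gamma f,F(f))&=\tfrac2{d+2}\int\Delta a|f|^p.\label{E:id F}
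\end{align}

\begin{proof}[Proof of Lemma~\ref{L:virial}]
We begin by choosing the center. Let $\chi$ be a real Schwartz function with $\chi(0)=1$ and Fourier support in the unit ball, and put $b(y)=y\chi(y/R)$. The map
$$
Y\mapsto\int b(x-Y)|w(t,x)|^2\,dx
$$
is $O(\sigma R)$ at $Y=x(t)$, and its derivative is $-M(w)I+O(\sigma+|Y-x(t)|/R)$. Also $M(w)\geq\frac12M(u)$ for large $N$. So for a small fixed $r_0$ and large $R$, the map has a unique zero $X(t)$ in $\{|Y-x(t)|\leq r_0R\}$, and $|X(t)-x(t)|\lesssim\sigma R$. Continuity of $u$ in $L^2_x$ gives $|x(t')-x(t)|\lesssim1$ for $t'$ near $t$, so $X$ agrees locally with the implicit function. As $w$ is locally absolutely continuous in every $H^k_x$, so is $X$.

Evaluate all weights at $y=x-X(t)$. Then $m\lesssim\chi_R$ and $\|mw\|_2\lesssim\sigma$. Define
$$
\cM=\int\nabla a\cdot\Im(\bar w\nabla w),\qquad \Pi=\int\nabla^2a\,\Im(\bar w\nabla w).
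$$
The bound on $\cM$ is clear, $|\Pi|\lesssim N$, and
\begin{equation}\label{E:M'}
\cM'=2\bigl(\Gamma w,\Phi(D)w+\lambda F(w)+\cE\bigr)-X'\cdot\Pi.
\end{equation}

We express \eqref{E:M'} in terms of $v=\psi w$, measuring errors by $H=1+\|\psi\nabla^2w\|_2^2$. Apply the identity
$$
\int h|\nabla w|^2=-(hw,\Delta w)+\tfrac12\int\Delta h|w|^2
$$
with $h=\psi$ and with $h=m^2\psi$. This gives
\begin{equation}\label{E:interp}
\int\psi|\nabla w|^2\lesssim H^{\frac12},\qquad \int m^2\psi|\nabla w|^2\lesssim\sigma H^{\frac12}.
\end{equation}
Consequently,
\begin{equation}\label{E:v w}
\|v-w\|_2+\|\nabla v-\psi\nabla w\|_2\lesssim\sigma,\qquad \|\nabla^2v-\psi\nabla^2w\|_2\lesssim\sigma H^{\frac14}.
\end{equation}
Using \eqref{E:a bounds}--\eqref{E:id F}, together with $|\Delta a-d\psi^p|\lesssim m$, we get
\begin{multline}\label{E:main term}
2\bigl(\Gamma w,\Phi(D)w+\lambda F(w)\bigr)\\
\geq4\|\Delta v\|_2^2+2\|\nabla v\|_2^2+\tfrac{2d\lambda}{d+2}\|v\|_p^p-C\sigma H-C\int\chi_R|w|^p.
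\end{multline}

Let $J_1=\int\xi|\hat v|^2$ and $J_3=\int|\xi|^2\xi|\hat v|^2$, so that $|J_1|\lesssim H^{1/4}$ and $|J_3|\lesssim H^{3/4}$. Since $J_1=\int\psi^2\Im(\bar w\nabla w)$ and $\rho^{-1}\leq\psi^{1/2}$, \eqref{E:a bounds} and \eqref{E:interp} give
\begin{equation}\label{E:Pi}
\Pi=J_1+O(\sigma H^{\frac14}).
\end{equation}
To find $X'$, we differentiate its defining equation. For the components $b^j$ of $b$,
\begin{multline*}
X'\cdot\int\nabla b^j|w|^2=2(2\nabla b^j\cdot\nabla w+\Delta b^jw,-i\Delta w)\\
+2\int\nabla b^j\cdot\Im(\bar w\nabla w)-2\lambda(b^jw,iP_{\leq N}F(u)).
\end{multline*}
We have $|\nabla b-\psi^2I|\lesssim m\psi^2$ and $|\Delta b|\lesssim R^{-1}\psi^2$. By \eqref{E:interp} and \eqref{E:v w}, the first two terms on the right form the $j$th component of $4J_3+2J_1+O(\sigma^{1/2}H^{3/4})$.

Because $(b^ju,iF(u))=0$, the last term equals $-2\lambda(Tu,iF(u))$, where $T=P_{\leq N}b^jP_{\leq N}-b^j$. The operator $T$ is symmetric and has norm $O(R)$ on $L^p_x$. By the Fourier support of $b$, we have $TP_{\leq N/4}=0$, and so $T=P_{>N/4}TP_{>N/4}$. The last term is therefore $O(Re/N)$, and
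\begin{equation}\label{E:X'}
X'=\frac{4J_3+2J_1}{M(v)}+O\bigl(\sigma^{\frac12}H^{\frac34}+Re/N\bigr).
\end{equation}

Since $|(\Gamma w,\cE)|\lesssim Re$, substituting \eqref{E:main term}, \eqref{E:Pi}, and \eqref{E:X'} into \eqref{E:M'} yields
\begin{multline*}
\cM'\geq4\Bigl[\|\Delta v\|_2^2-\frac{J_1\cdot J_3}{M(v)}\Bigr]+2\Bigl[\|\nabla v\|_2^2-\frac{|J_1|^2}{M(v)}+\frac{d\lambda}{d+2}\|v\|_p^p\Bigr]\\
-C\sigma^{\frac12}H-C\int\chi_R|w|^p-CRe.
\end{multline*}
The second bracket is nonnegative. For $\lambda=1$ this is the Cauchy--Schwarz inequality. For $\lambda=-1$, we have $M(v)\leq M_Q$, and we apply Weinstein's sharp inequality \cite{W1},
$$
\tfrac d{d+2}\|f\|_p^p\leq\bigl(M(f)/M_Q\bigr)^{\frac2d}\|\nabla f\|_2^2,
$$
to $f=e^{-ix\cdot J_1/M(v)}v$.

The first bracket equals
$$
\frac1{2M(v)}\iint(\xi-\eta)\cdot(|\xi|^2\xi-|\eta|^2\eta)\,|\hat v(\xi)|^2|\hat v(\eta)|^2\,d\xi\,d\eta,
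$$
and the kernel here is
$$
\tfrac12|\xi-\eta|^2(|\xi|^2+|\eta|^2)+\tfrac12(|\xi|^2-|\eta|^2)^2\geq\tfrac14|\xi-\eta|^4.
$$
By precompactness there is $r>0$ such that, for all $t$ and $\xi$, at least half of the mass of $\hat u(t)$ lies in $\{\eta:|\eta|\leq r^{-1},\ |\eta-\xi|\geq r\}$. On this set $|\xi-\eta|\gtrsim\jp\xi$. For $R$ and $N$ large, $\|v-u\|_2$ is small, so the first bracket is $\gtrsim\|v\|_{H^2}^2\gtrsim H$. This absorbs $C\sigma^{1/2}H$ when $R$ is large. As $H\geq1$, the lemma follows.
\end{proof}

\section{Application: Scattering up to and at the ground state mass}\label{S:scattering}

We now state the main results. Recall that $\mu=1$.

\begin{theorem}\label{T:below}
Let $d\geq1$. If $\lambda=1$, then $\cS(M)<\infty$ for every $M$. If $\lambda=-1$, then $\cS(M)<\infty$ if and only if $M<M_Q$. In these cases all solutions of \eqref{E:main} with mass $M$ scatter in both time directions. If $\lambda=-1$ and $M>M_Q$, there is a solution of mass $M$ that scatters in neither direction.
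\end{theorem}

Thus there is no uniform spacetime bound at the threshold. Nevertheless, each individual solution scatters.

\begin{theorem}\label{T:threshold}
Let $1\leq d\leq15$ and $\lambda=-1$. Every solution of \eqref{E:main} with $M(u)=M_Q$ belongs to $Z$ and scatters in both time directions.
\end{theorem}

For $\alpha>0$, let $\cT_\alpha$ be the set of functions of the form
\begin{equation}\label{E:tube}
e^{i\gamma}g_{\omega,x_0}(Q+\eps),\qquad \omega=(\kappa,\xi),\quad\kappa>0,
\end{equation}
with $|\omega|+\|\eps\|_2<\alpha$. These are the functions close to a wide, slowly moving NLS soliton.

\begin{corollary}\label{C:above}
Let $1\leq d\leq15$ and $\lambda=-1$. For every $\alpha>0$ there is $\delta>0$ such that any solution of \eqref{E:main} with $M(u)\leq M_Q+\delta$ either scatters forward or lies in $\cT_\alpha$ for all large $t$.
\end{corollary}

We use the following results on NLS, $iv_t+\Delta v=\lambda F(v)$.

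\begin{theorem}[Dodson]\label{T:Dodson}
Let $v$ be a maximal $L^2_x$ solution of NLS.

\noindent\emph{(i) \cite{D1,D2,D3,D4}} If $\lambda=1$, or if $\lambda=-1$ and $M(v)<M_Q$, then $v$ is global and $v\in Z$.

\noindent\emph{(ii) \cite{D5,D6}} Let $d\leq15$, $\lambda=-1$, and $M(v)=M_Q$. If $v$ has infinite $Z$ norm forward in time, then up to phase, scaling, spacetime translations and Galilei boosts, $v$ is the soliton $e^{it}Q$ or its pseudoconformal transform.
\end{theorem}

The pseudoconformal transform of the soliton has finite $Z$ norm in one time direction. So in (ii), a two-sided solution is a soliton.

\begin{proof}[Proof of Theorem~\ref{T:below}]
Let $M_0=\sup\{M:\cS(M)<\infty\}$, which is positive by the small data theory. Suppose that $M_0<\infty$ if $\lambda=1$, or that $M_0<M_Q$ if $\lambda=-1$. Then in any application of Proposition~\ref{P:compact} the limit $\omega$ has $\kappa>0$, by \eqref{E:to NLS} and Theorem~\ref{T:Dodson}(i). Thus, for any sequence satisfying \eqref{E:PS}, a subsequence of $u_n(0)$ converges modulo translations to the datum of a two-sided solution of \eqref{E:main}.

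Such a sequence exists, by the definition of $M_0$ and time translation. We obtain a two-sided solution $u$ with $M(u)\leq M_0$. For any times $t_n$, the sequence $u(t_n+\cdot)$ again satisfies \eqref{E:PS}. So the orbit of $u$ is precompact modulo translations, contradicting Proposition~\ref{P:rigidity}.

Now let $\lambda=-1$. If $\cS(M_Q)$ were finite, the solutions of the $(\frac1n,0)$-equations with datum $Q$ would be bounded in $Z$. By Lemma~\ref{L:limits}(iii), a subsequence would converge to a solution of NLS in $Z$ with datum $Q$. But $e^{it}Q\notin Z$.

Finally, let $M>M_Q$ and $u_0=(M/M_Q)^{1/2}\kappa^{d/2}Q(\kappa x)$. Since $\frac12\|\nabla Q\|_2^2=\frac1p\|Q\|_p^p$, the energy
$$
\tfrac12\|\Delta u_0\|_2^2+\tfrac12\|\nabla u_0\|_2^2-\tfrac1p\|u_0\|_p^p
$$
equals $O(\kappa^4)-c\kappa^2$ with $c>0$, and is negative for small $\kappa$. Energy is conserved for $H^2_x$ data \cite{Pausader}. Hence $\|u(t)\|_p$ is bounded below, and $u$ does not scatter.
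\end{proof}

For the rest of the article $\lambda=-1$. Let $\Lambda=y\cdot\nabla+\frac d2$. We fix the parameters in \eqref{E:tube} by requiring that
\begin{equation}\label{E:ortho}
(\eps,iQ)=(\eps,|y|^2Q)=(\eps,y_jQ)=(\eps,i\partial_jQ)=0,\qquad 1\leq j\leq d.
\end{equation}
The pairing of these test functions with the tangent vectors $iQ$, $\Lambda Q$, $\partial_jQ$, $iy_jQ$ is diagonal and nondegenerate. So by the implicit function theorem, any representation \eqref{E:tube} with $\|\eps\|_2$ small can be adjusted by a symmetry within $O(\|\eps\|_2)$ of the identity so that \eqref{E:ortho} holds. The adjusted representation is the only one with small $\eps$ satisfying \eqref{E:ortho}. When $u(t)\in\cT_\alpha$ with $\alpha$ small, $\omega(t)=(\kappa(t),\xi(t))$ and $\eps(t)$ refer to this representation. They are $O(\alpha)$.

The key to Theorem~\ref{T:threshold} is the following maximum principle for the spatial scale $1/\kappa$.

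\begin{lemma}\label{L:max}
There are $\alpha_0,c>0$ such that the following hold for every solution $u$ of \eqref{E:main} with $M(u)=M_Q$.

\noindent\emph{(i)} If $u(t)\in\cT_{\alpha_0}$ on $[t_1,t_2]$, then $\kappa(t)\geq c\min\{\kappa(t_1),\kappa(t_2)\}$ on $[t_1,t_2]$.

\noindent\emph{(ii)} If $u(t)\in\cT_{\alpha_0}$ on $[t_1,\infty)$ and $u\notin Z([t_1,\infty))$, then $\kappa(t)\geq c\kappa(t_1)$ on $[t_1,\infty)$.
\end{lemma}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorem~\ref{T:threshold} and Corollary~\ref{C:above}]
By Theorem~\ref{T:below}, Proposition~\ref{P:compact} applies with $M_0=M_Q$. We claim that any sequence satisfying \eqref{E:PS} has a subsequence for which one of the following holds:
\begin{itemize}
\item[(a)] $u_n(0)$ converges modulo translations to the datum of a two-sided solution of \eqref{E:main} with mass $M_Q$;
\item[(b)] $u_n(0)\in\cT_{\alpha_n}$ with $\alpha_n\to0$.
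\end{itemize}
Indeed, (a) holds if the limit $\omega$ has $\kappa>0$. If $\kappa=0$, then \eqref{E:to NLS} and Theorem~\ref{T:Dodson}(i) force $\xi=0$ and force the limit to have mass $M_Q$. By Theorem~\ref{T:Dodson}(ii), the limiting datum is $e^{i\gamma}g_{(\kappa',\xi'),x'}Q$. Composing with $g_{\omega_n,x_n}$ gives a symmetry with parameter $(\kappa_n\kappa',\xi_n+\kappa_n\xi')\to0$, so (b) holds.

Suppose that $M(u)=M_Q$ and $u\notin Z([0,\infty))$. The alternative then applies to $u(t_n+\cdot)$ whenever $t_n\to\infty$. The function $\Theta(t)=\|e^{\Delta}u(t)\|_\infty$ is continuous and positive. Along such a sequence, it has a positive limit in case (a) and tends to zero in case (b). It follows that for each $\vartheta>0$ the set
$$
\mathcal K_\vartheta=\{u(t):t\geq0,\ \Theta(t)\geq\vartheta\}
$$
is precompact modulo translations. It also follows that we may fix $\vartheta\in(0,\Theta(0))$ so that $u(t)\in\cT_{\alpha_0}$ whenever $t\geq0$ and $\Theta(t)\leq\vartheta$.

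By Proposition~\ref{P:rigidity}, there are $t_n\to\infty$ with $\Theta(t_n)\to0$. Case (b) must hold along a subsequence, so $\kappa(t_n)\to0$. On the other hand, $\kappa(t)$ is bounded below on $\{t\geq0:\Theta(t)=\vartheta\}$. This is because $\mathcal K_\vartheta$ is precompact modulo translations, whereas $g_{\omega,x_0}Q\rightharpoonup0$ as $\kappa\to0$, whatever the other parameters. Now apply Lemma~\ref{L:max} on the closure of the component of $\{t\geq0:\Theta(t)<\vartheta\}$ containing $t_n$, using (i) if the component is bounded and (ii) if it is not. We get a lower bound for $\kappa(t_n)$ independent of $n$, a contradiction. Negative times are treated by considering $\bar u(-t)$. This proves Theorem~\ref{T:threshold}.

If the corollary failed, time translations of counterexamples would give a sequence satisfying \eqref{E:PS} with $M_0=M_Q$ and $u_n(0)\notin\cT_\alpha$. Then (b) is impossible, and (a) is excluded by Theorem~\ref{T:threshold}.
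\end{proof}

It remains to prove Lemma~\ref{L:max}. Recall that $Q$ is smooth, decays exponentially with all its derivatives, and satisfies $|\nabla Q|\lesssim Q$. For $f=f_1+if_2$ with $f_1,f_2$ real, let
$$
Vf=Q^{p-2}\bigl((p-1)f_1+if_2\bigr),\qquad \cL=-\Delta+1-V.
$$
The operator $\cL$ is symmetric for $(\cdot,\cdot)$, and direct computation gives
\begin{equation}\label{E:algebra}
\cL\Lambda Q=-2Q,\qquad \cL(i|y|^2Q)=-4i\Lambda Q.
\end{equation}
By the work of Weinstein \cite{W2} and Kwong \cite{Kwong},
\begin{equation}\label{E:coercive}
(\cL f,f)\geq c\|f\|_{H^1}^2-C\Bigl[(f,Q)^2+(f,iQ)^2+(f,|y|^2Q)^2+\sum_j(f,y_jQ)^2\Bigr].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:max}]
Introduce the time $s$ by $ds=\kappa^2\,dt$, with $s=0$ at $t_1$, and set
$$
\delta(s)=|\omega(s)|+\|\eps(s)\|_2\lesssim\alpha_0.
$$
The hypothesis $M(u)=M_Q$ says that
\begin{equation}\label{E:mass}
2(Q,\eps)=-\|\eps\|_2^2.
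\end{equation}

\emph{Estimates on unit intervals.} Let $J$ be an $s$-interval of length at most one, let $s_0\in J$, and put $\delta_0=\delta(s_0)$. We claim that for $R\geq16$,
\begin{equation}\label{E:unit}
\sup_J\delta+\|\eps\|_{Z(J)}+R^{\frac14}\|\jp y^{-d}P_{>R}\eps\|_{L^2(J\times\R^d)}\lesssim\delta_0.
\end{equation}

To see this, let $v(\tau)$ be $u$ in the fixed frame given by the parameters at $s_0$, with the phase removed. The function $e^{i\tau}Q$ solves the $\omega(s_0)$-equation up to the error $e^{i\tau}\Psi_{\omega(s_0)}(D)Q$, which is $O(\delta_0^2)$ in $Z'([-2,2])$. Let $q=v-e^{i\tau}Q$. By Lemma~\ref{L:stability}, $q$ is $O(\delta_0)$ in $Z([-2,2])$. By \eqref{E:Lipschitz}, it solves the linear equation with datum $O(\delta_0)$ in $L^2_x$ and forcing $O(\delta_0)$ in $Z'$. Hence $\|q(\tau)\|_2\lesssim\delta_0$, and summing Lemma~\ref{L:limits}(i) over cubes gives
$$
\|\jp y^{-d}P_{>\sqrt R}\,q\|_{L^2([-2,2]\times\R^d)}\lesssim R^{-\frac14}\delta_0.
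$$
By the construction of the parameters, $Q+\eps=U_\tau(Q+e^{-i\tau}q)$ for a symmetry $U_\tau$ within $O(\delta_0)$ of the identity. In particular, $\kappa/\kappa(s_0)$ and $ds/d\tau$ are $1+O(\delta_0)$, and $\xi=\xi(s_0)+O(\delta_0)$. This gives the first two bounds in \eqref{E:unit}. For the third, note that $\eps$ is the sum of $e^{-i\tau}U_\tau P_{>\sqrt R}\,q$ and a function of $H^1_x$ norm $O(R^{1/2}\delta_0)$, and that $U_\tau$ and $P_{>R}$ are uniformly bounded on $L^2(\jp y^{-2d}dy)$.

Since $s_0\in J$ was arbitrary, $\delta$ is comparable to $\delta_0$ throughout $J$. We have also shown that $\log\kappa$ varies by $O(1)$ on $J$, and that $u$ has bounded $Z$ norm on the corresponding time interval.

\emph{The modulation equations.} Let $A_j$ run over the symmetric operators $-i\Lambda$, $1$, $y_k$, $D_k$, with $A_0=-i\Lambda$. The parameters are locally absolutely continuous, because they are defined by pairing $u(t)$ with Schwartz functions. Substituting \eqref{E:tube} in \eqref{E:main} gives
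\begin{equation}\label{E:eps}
i\eps_s=\cL\eps-\cN+\Psi_\omega(D)(Q+\eps)+\sum_j\beta_jA_j(Q+\eps),
\end{equation}
where the $\beta_j(s)$ are real, $\beta_0=\kappa_s/\kappa$, and $\cN=F(Q+\eps)-F(Q)-V\eps$.

Let $\cN_2$ be the quadratic term in the Taylor expansion of $\cN$. Then $|\cN_2|\lesssim Q^{p-3}|\eps|^2$ and
\begin{equation}\label{E:N2}
\Re\cN_2=\tfrac{p-2}2Q^{p-3}\bigl((p-1)\eps_1^2+\eps_2^2\bigr).
\end{equation}
Put $\nu=\frac1d$, so that $p=2+4\nu$. Treating the regions $|\eps|\leq Q/2$ and $|\eps|>Q/2$ separately, we find
$$
|\cN|\lesssim Q^{3\nu}|\eps|^{1+\nu}+|\eps|^{p-1},\qquad Q|\cN-\cN_2|\lesssim Q^{3\nu}|\eps|^{2+\nu}+Q^\nu|\eps|^{2+3\nu}.
$$
By H\"older's inequality and \eqref{E:unit}, the quantity
$$
r(s)=\delta^3+\delta\|\cN\|_{p'}+\int\jp y^2Q|\cN-\cN_2|\,dy
$$
therefore satisfies
\begin{equation}\label{E:r}
\int_Jr\,ds\lesssim\delta_0^{2+\nu}.
\end{equation}

Differentiating \eqref{E:ortho} gives $|\beta_j|\lesssim\delta+r$ for all $j$. For the condition involving $|y|^2Q$ we can be more precise. By \eqref{E:algebra} and $(\Lambda Q,|y|^2Q)=-\|yQ\|_2^2$,
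\begin{equation}\label{E:scale}
\|yQ\|_2^2\,\frac{\kappa_s}\kappa=4(\eps_2,\Lambda Q)+O(\delta^2+r).
\end{equation}

\emph{A Lyapunov functional.} Let $R$ be large, let $a,\psi,\Gamma$ be as in \eqref{E:weights}, and write $P=P_{\leq R}$ and $B=P\Gamma P$. The operator $B$ is skew-symmetric and bounded from $L^2_x$ to every $H^k_x$. The commutators $[A_j,B]$ are bounded on $L^2_x$; for $j=0$ this uses the boundedness of $y\cdot\nabla\nabla a$ and $y\cdot\nabla\Delta a$. For Schwartz $f$, we have $Bf\to\Lambda f$ in $L^2_x$ as $R\to\infty$. Define
$$
\cA=-2(\eps_2,\Lambda Q)+(-iB\eps,\eps).
$$
We will show that if $R$ is large and then $\alpha_0$ is small,
\begin{equation}\label{E:monotone}
\cA(s+1)-\cA(s)\geq c\,\delta(s)^2.
\end{equation}

Below, $o(1)$ denotes a quantity tending to zero as $R\to\infty$, and only constants marked with $R$ depend on $R$. We have $\cA_s=2(\Lambda Q+B\eps,i\eps_s)$, where $2(B\eps,A_j\eps)$ is to be read as $([A_j,B]\eps,\eps)$. This is justified in the original variables, since the conjugate of $B$ by $g_{\omega,x_0}$ is smoothing and is $C^1$ in the parameters in operator norm. We insert \eqref{E:eps} and consider its terms in turn.

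We start with the modulation terms. By parity and reality, $(\Lambda Q,A_jQ)=0$. The part linear in $\eps$ is
$$
2\beta_j(A_j\Lambda Q-BA_jQ,\eps)=2\beta_j([A_j,\Lambda]Q,\eps)+o(1)|\beta_j|\delta.
$$
Here $[A_j,\Lambda]Q$ is $0$, $-y_kQ$, or $-i\partial_kQ$, so the pairing on the right vanishes by \eqref{E:ortho}. The part quadratic in $\eps$ is $O_R(|\beta_j|\delta^2)$. Altogether the modulation terms contribute $o(1)\delta^2+O_R(r)$.

The fourth order perturbation contributes $2(\Lambda Q,\Psi_\omega(D)Q)+O_R(\delta^3)$. Since $|\hat Q|^2$ is even,
\begin{align*}
2(\Lambda Q,\Psi_\omega(D)Q)&=\int\eta\cdot\nabla\Psi_\omega\,|\hat Q|^2\,d\eta\\
&=\int\bigl(4\kappa^2|\eta|^4+4|\xi|^2|\eta|^2+8(\xi\cdot\eta)^2\bigr)|\hat Q|^2\,d\eta\gtrsim|\omega|^2.
\end{align*}

Up to $O_R(r)$, the remaining terms are
$$
\mathcal Q=2(\Lambda Q,\cL\eps)-2(\Lambda Q,\cN_2)+2(B\eps,\cL\eps).
$$
By \eqref{E:algebra} and \eqref{E:mass}, the first equals $2\|\eps\|_2^2$. By \eqref{E:N2} and $\frac d2(p-2)=2$, the second equals $-((y\cdot\nabla V+2V)\eps,\eps)$. With $z=P\eps$, the third equals
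$$
2(\Gamma z,-\Delta z)+((\nabla a\cdot\nabla V)z,z)-2(\Gamma z,[P,V]\eps).
$$
Set $\zeta=\psi z$. By \eqref{E:a bounds} and \eqref{E:id 2},
$$
2(\Gamma z,-\Delta z)\geq(2-o(1))\|\nabla\zeta\|_2^2-o(1)\|\eps\|_2^2.
$$
As $\nabla V$ decays exponentially, the kernel of the commutator gives $\|\jp y^3[P,V]\eps\|_2\lesssim R^{-1}\|\eps\|_2$. Also $\|\jp y^{-3}\Gamma z\|_2\lesssim\|\nabla\zeta\|_2+\|\eps\|_2$, and $|\nabla a-y|+|1-\psi^2|\lesssim R^{-1}\jp y^2$. Replacing $\eps$ by $z$ in the second term of $\mathcal Q$, we see that the terms involving $y\cdot\nabla V$ cancel. This leaves
\begin{multline*}
\mathcal Q\geq2(\cL\zeta,\zeta)+2(\|\eps\|_2^2-\|\zeta\|_2^2)\\
-o(1)(\|\eps\|_2^2+\|\nabla\zeta\|_2^2)-C\delta\|\jp y^{-d}P_{>R}\eps\|_2.
\end{multline*}
By \eqref{E:ortho} and \eqref{E:mass}, the pairings in \eqref{E:coercive} with $f=\zeta$ are $o(1)\delta+O(\delta^2)$. Moreover $\|\zeta\|_2\leq\|\eps\|_2$. Thus the first two terms on the right are at least $c(\|\eps\|_2^2+\|\nabla\zeta\|_2^2)-o(1)\delta^2-C\delta^4$.

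Collecting the three contributions, for large $R$ we have
$$
\cA_s\geq c\delta^2-C\delta\|\jp y^{-d}P_{>R}\eps\|_2-C_Rr.
$$
By \eqref{E:unit} and \eqref{E:r}, the integral of the right side over a unit interval is at least $(c-CR^{-1/4}-C_R\delta_0^\nu)\delta_0^2$. Fixing $R$ and then $\alpha_0$ proves \eqref{E:monotone}.

\emph{Convexity of the scale.} Since $|\cA|\lesssim\delta\lesssim1$, \eqref{E:monotone} gives $\sum_k\delta(k)^2\lesssim1$, where $k$ runs over the integers in the range of $s$. It also shows that the numbers $\cA_k=\int_k^{k+1}\cA\,ds$ increase with $k$. Let $\ell=\log(1/\kappa)$. By \eqref{E:scale},
$$
\ell_s=2\|yQ\|_2^{-2}\cA+O(\delta^2+r),
$$
and therefore
$$
\ell(k)=\ell(0)+2\|yQ\|_2^{-2}\sum_{j<k}\cA_j+O(1),
$$
uniformly in $k$. Thus $\ell(k)$ is within $O(1)$ of a convex sequence. As $\ell$ varies by $O(1)$ on unit intervals, (i) follows.

In case (ii), the range of $s$ is $[0,\infty)$, because each unit $s$-interval carries a bounded $Z$ norm. Then $\delta(k)\to0$, so the increasing sequence $\cA_k$ tends to zero and is nonpositive. Hence $\ell\leq\ell(0)+O(1)$, which is (ii).
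\end{proof}

\end{document}
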